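\documentclass[aps,prb,twocolumn,floatfix]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Exact results and bounds for the reconstruction threshold
of (111) surfaces of Au, Pt, and Cu}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We have studied the stability of (111) surfaces of fcc metals in the
two-dimensional harmonic Frenkel-Kontorova model, without assuming a shape
for the reconstruction pattern. We prove that the energy of the surface
layer is bounded from below by that of independent one-dimensional chains.
When the fcc and hcp sites are degenerate, this gives the exact threshold of
the discrete two-dimensional model: the least energy per added atom is three
times the kink energy of an explicit chain. For a nonzero stacking fault
energy we obtain lower and upper bounds in closed form. For a potential with
one shell of Fourier components and an hcp energy not exceeding the bridge
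energy, they confine the quasicontinuum threshold to between 0.96 and 1.055
times a single integral along the fcc--hcp path. In this case the customary
one-dimensional criterion underestimates the critical stress by more than a
quarter of the surface energy. The bounds decide the stability of the model
for published density functional parameters of Au, Pt, and Cu. For Au(111)
they reverse the result of the one-dimensional criterion.
\end{abstract}

\maketitle

\section{\label{introduction}Introduction}

Close-packed metal surfaces often carry more atoms in the first layer than in
a bulk plane. The extra atoms are accommodated in walls which separate
domains of fcc and hcp stacking. The walls form stripes on
Au(111),\cite{Harten85} and networks on Pt(111) when it is heated or exposed
to Pt vapor.\cite{Sandy92,Bott93} The Cu(111) surface remains
unreconstructed.

Whether walls appear depends on a balance of energies. An added atom relieves
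the tensile surface stress, but it must be taken from the bulk, it compresses
the bonds in the layer, and it pushes other atoms out of their hollow sites.
The balance is usually estimated in the Frenkel-Kontorova (FK) model, by
calculating the energy of some chosen patterns. A pattern of negative energy
shows that the surface reconstructs. If none is found, the question stays
open, since another pattern might do better. To establish stability one needs
a lower bound on the energy of all patterns.

In this paper we derive such bounds for the two-dimensional FK model of a
(111) surface. They give the threshold exactly when the fcc and hcp sites
have the same energy, and confine it to a narrow interval otherwise. In
Sec.~\ref{calculation} we define the model, reduce its energy to that of
chains, and calculate the energy of stripes and networks. In
Sec.~\ref{stability} we combine these results into a stability criterion,
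Eqs.~(\ref{general})--(\ref{refined}), and apply it to gold, platinum, and
copper. Section~\ref{conclusion} contains the conclusions.

\section{\label{calculation}Calculation of the energy of the surface layer}

Mansfield and Needs\cite{Mansfield90} have mapped the (111) surface onto the
one-dimensional FK model\cite{Frank49} and obtained the stability criterion
in common use. Crljen et al.\cite{Crljen03} have evaluated it with parameters
from density functional theory (DFT). They have found that Au(111) is barely
unstable, Pt(111) clearly unstable, and Cu(111) stable, and have called for a
two-dimensional treatment with a more realistic potential.
Two-dimensional FK models have been relaxed numerically by Takeuchi et
al.\cite{Takeuchi91} and Narasimhan and Vanderbilt\cite{Narasimhan92} for
Au(111), and by Hamilton and Foiles\cite{Hamilton95} for Cu on Ru(0001).
Narasimhan and Pushpa\cite{Narasimhan02} have found in this way that networks
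have a lower energy than stripes on Pt(111), so that the restriction to one
dimension is a real one. More recently, the reconstruction of Au(111) has
been simulated with machine-learned potentials.\cite{Li22,Owen24}

The closest analytical work is that of Lebedeva and
Popov\cite{Lebedeva19,Lebedeva20} on strained bilayer graphene, which has two
degenerate stackings. They have calculated the continuum thresholds for a
triangular network and for stripes, and have found the former to be lower.
Our trial patterns are the same as theirs. To our knowledge, none of these
studies gives a bound which holds for every pattern.

Our aim is to supply that bound on the atomic lattice itself, with
independent hcp, bridge, and on-top energies. The following subsections
treat, in order, the model, the substrate potential, a single chain, the
reduction of the layer to chains, two decompositions of the potential, and
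the trial patterns.

\subsection{The two-dimensional model}

The first layer is a triangular lattice with spacing $d$ and area per atom
$A=\sqrt3d^2/2$. The atom of the fcc site $\mathbf r$ is displaced by
$\mathbf u(\mathbf r)$ over a rigid substrate. The directions to nearest and
to second neighbors are
\begin{align*}
\mathbf n_1&=(1,0),&\mathbf n_{2,3}&=(-1/2,\pm\sqrt3/2),\\
\mathbf m_1&=(0,1),&\mathbf m_{2,3}&=(\mp\sqrt3/2,-1/2).
\end{align*}
We describe the displacement by the phases
\begin{equation}
\psi_j=\frac{2\pi}{d}\,\mathbf n_j\cdot\mathbf u,\qquad
\phi_j=\frac{4\pi}{\sqrt3d}\,\mathbf m_j\cdot\mathbf u .
\end{equation}
They satisfy $\sum_j\phi_j=0$, and a lattice translation of the substrate
changes $\psi_j$ and $\phi_j/2$ by multiples of $\pi$. We write
$\Delta\psi_j=\psi_j(\mathbf r+d\mathbf n_j)-\psi_j(\mathbf r)$ and
$\Delta\phi_j=\phi_j(\mathbf r+\sqrt3d\mathbf m_j)-\phi_j(\mathbf r)$.

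As in Ref.~\onlinecite{Crljen03}, nearest neighbors are coupled by central
harmonic springs with force constant $k$. The elongation of a bond is
$d\,\Delta\psi_j/2\pi$, and the elastic and substrate energy is
\begin{equation}
E=\sum_{\mathbf r}\Big[\frac\kappa2\sum_j(\Delta\psi_j)^2+V(\mathbf u)\Big],
\qquad \kappa=\frac{kd^2}{4\pi^2}. \label{energy}
\end{equation}

By a \emph{pattern} we mean any displacement field with
$\mathbf u(\mathbf r+\mathbf L)=\mathbf u(\mathbf r)+F\mathbf L$ for all
translations $\mathbf L$ of some supercell. Here $F$ is a constant matrix,
and each $F\mathbf L$ is a lattice vector of the substrate. The size and
shape of the supercell and the displacements within it are arbitrary. Sums
run over its $N$ atoms. To first order in the mean strain, the number of
added atoms is $\nu=-N\,{\rm tr}\,F$. Since
$\sum_j\mathbf n_j\cdot F\mathbf n_j=\sum_j\mathbf m_j\cdot F\mathbf m_j
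=\frac32{\rm tr}\,F$, we have
\begin{equation}
\sum_{\mathbf r,j}\Delta\psi_j=\sum_{\mathbf r,j}\frac{\Delta\phi_j}{2}
=-3\pi\nu . \label{winding}
\end{equation}

A surface stress $\tau$ corresponds to a tension $2A\tau/3d$ in each bond. By
Eq.~(\ref{winding}) it contributes $-A\tau\nu$ to the energy. Each added atom
costs $A\gamma$, where $\gamma$ is the surface energy.\cite{Mansfield90}
Relative to the ideal surface, the energy of the pattern is thus
$E-A(\tau-\gamma)\nu$. The driving force $\tau-\gamma$ is the one known from
continuum theory.\cite{Cammarata92} Replacing $\mathbf u(\mathbf r)$ by
$\mathbf u(-\mathbf r)$ reverses $\nu$ and preserves $E$. For $V\ge0$ the
ideal surface is therefore stable if and only if
\begin{equation}
A|\tau-\gamma|\le\Gamma_c,\qquad \Gamma_c=\inf_{\nu>0}\frac E\nu,
\label{criterion}
\end{equation}
where the infimum is over all patterns. The rest of this section is concerned
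with $\Gamma_c$, the least energy per added atom.

\subsection{The substrate potential}

Let $E_h$, $E_b$, and $E_t$ be the energies of the hcp, bridge, and on-top
positions relative to the fcc position. We use the usual expansion in two
shells of reciprocal lattice vectors,\cite{Narasimhan02}
\begin{align}
V&=\sum_j\Big[w(\phi_j)+\frac{E_2}{2}\sin^2\psi_j\Big],\label{potential}\\
w(\phi)&=R[\cos\delta-\cos(\phi-\delta)].\nonumber
\end{align}
The hcp and on-top positions have all $\phi_j$ equal to $2\pi/3$ and
$4\pi/3$, respectively, modulo $2\pi$. The three energies are reproduced if
\begin{gather}
R\cos\delta=\frac{E_t+E_h}{9},\qquad R\sin\delta=\frac{E_t-E_h}{3\sqrt3},
\nonumber\\
E_1=\frac{E_t+4E_h}{9},\qquad E_2=E_b-E_1 .
\end{gather}
Thus $E_1$ and $E_2$ are the contributions of the two shells to the bridge
energy. We assume throughout that
\begin{equation}
0\le E_h\le E_t,\qquad E_h\le 9E_b/5 . \label{range}
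\end{equation}
With $E_0=(E_t-E_h)/9=E_1-5E_h/9$, the first shell can be written as
\begin{equation}
\sum_jw(\phi_j)=E_0V_0+\frac{4E_h}{9}\sum_j\sin^2\frac{\phi_j}{2},
\label{split}
\end{equation}
where $V_0=\sum_j[1-2\cos(\phi_j-\pi/3)]$ vanishes at both hollow sites.

The straight path from an fcc to an hcp site is
$(\phi_1,\phi_2,\phi_3)=(-2t,t,t)$, with $0\le t\le2\pi/3$. Along it the
potential is
\begin{align}
U(t)&=U_1(t)+E_2\sin^2(3t/2),\\
U_1(t)&=2w(t)+w(-2t)\nonumber\\
&=4R\sin^2(t/2)\,[2\cos\delta+\cos(t+\delta)].\nonumber
\end{align}
We denote the average over $t$ by angular brackets and define
\begin{equation}
\Gamma_0=3\pi\sqrt\kappa\,\langle\sqrt U\rangle
=\tfrac32d\sqrt k\,\langle\sqrt U\rangle . \label{gamma0}
\end{equation}

For the first shell we write $\langle\sqrt{U_1}\rangle=\sqrt{E_1}J(x)$, with
$x=E_h/E_1$. The substitution $\alpha=(t+\delta)/2$ makes the integral
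elementary:
\begin{multline}
\frac{2\pi}{3}\frac{\langle\sqrt{U_1}\rangle}{\sqrt R}=2\rho_0-\rho_1\\
+\sqrt2(2\cos\delta-1)\cos\frac\delta2\,
\ln\frac{\sqrt2\cos\alpha_0+\rho_0}{\sqrt2\cos\alpha_1+\rho_1}\\
-\sqrt2(2\cos\delta+1)\sin\frac\delta2\,(\chi_1-\chi_0). \label{J}
\end{multline}
Here $\alpha_0=\delta/2$, $\alpha_1=\delta/2+\pi/3$,
$\rho_i=(2\cos\delta+\cos2\alpha_i)^{1/2}$, and
$\tan\chi_i=\sqrt2\sin\alpha_i/\rho_i$ with $0\le\chi_i\le\pi/2$. In
particular, $J(0)=3\sqrt3/\pi-1$. The function $J$ is concave, because $U_1$
is linear in $x$ at fixed $E_1$.

On the path $V_0=(2\cos\zeta-1)^2$, where $\zeta=t-\pi/3$, and
\begin{equation}
\sin^2(3t/2)=\cos^2(\zeta/2)\,(2\cos\zeta-1)^2\le V_0 . \label{compare}
\end{equation}
Moving a positive $E_2$ into the first shell therefore raises $U$, so that
\begin{equation}
\langle\sqrt U\rangle\le\sqrt{E_b}\,J(E_h/E_b)\quad\text{if }E_2\ge0 .
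\label{Jbound}
\end{equation}

\subsection{Kink energy of a chain}

Consider a chain with the energy
$\sum_i[\frac\kappa2(q_{i+1}-q_i)^2+v(q_i)]$, where $v\ge0$ is continuous and
$\pi$-periodic, and $v(0)=0$. A kink is a sequence equal to 0 far to one side
and to $\pi$ far to the other. Let $E_s[v,\kappa]$ be the infimum of the
energies of kinks. We need two of its properties.

First, a closed chain with $q_{i+M}=q_i+n\pi$ has an energy of at least
$|n|E_s$ per period. This is familiar from the theory of the FK
chain,\cite{Aubry83} and is seen as follows. Let $q_i^{(l)}$ be the point of
$[l\pi,(l+1)\pi]$ nearest to $q_i$. The increments of the sequences $q^{(l)}$
have a common sign and add up to the increment of $q$. The sum of their
squares is thus at most $(q_{i+1}-q_i)^2$, while
$\sum_lv(q_i^{(l)})=v(q_i)$. For $n\ne0$, summing over all $l$ and one period
of $i$ is the same as summing over all $i$ and $|n|$ consecutive values of
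$l$. Each of these $|n|$ sequences is a kink, which proves the statement. The
same truncation shows that kinks may be taken with $0\le q_i\le\pi$.

Second, let $v$ be continuously differentiable with $v''\ge-\Lambda$, where
$\Lambda\le6\kappa$. Then
\begin{equation}
\sqrt{\kappa-\Lambda/6}\;I\le E_s\le\sqrt\kappa\,I,\quad
I=\int_0^\pi\!\sqrt{2v}\,dq . \label{kink}
\end{equation}
For the lower bound, let $\bar v$ be the mean of $v$ between neighboring
values $q$ and $q'=q+h$. The convexity of $v+\Lambda q^2/2$ gives
$[v(q)+v(q')]/2\ge\bar v-\Lambda h^2/12$. Hence
\begin{align*}
\frac\kappa2h^2+\frac{v(q)+v(q')}{2}
&\ge\frac12\Big(\kappa-\frac\Lambda6\Big)h^2+\bar v\\
&\ge\sqrt{\kappa-\frac\Lambda6}\,\Big|\int_q^{q'}\!\!\sqrt{2v}\Big|,
\end{align*}
and we sum over the bonds. This is a lattice form of Bogomolny's
argument.\cite{Bogomolny76}

For the upper bound, take a continuous kink $q(\xi)$ of finite width whose
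energy $\int[\frac\kappa2(dq/d\xi)^2+v]d\xi$ is arbitrarily close to
$\sqrt\kappa I$, and set $q_i=q(i+\xi_0)$. The square of an increment is at
most the integral of $(dq/d\xi)^2$ over the bond. The discrete energy,
averaged over $0\le\xi_0<1$, therefore does not exceed the continuous one.

\subsection{Reduction of the layer to chains}

The elastic energy in Eq.~(\ref{energy}) is already a sum over chains, namely
the close-packed rows. Since $\psi_j$ is a multiple of $\pi$ at the fcc and
hcp sites alike, these chains cannot detect the stacking fault energy. For
that purpose we use chains of second neighbors, which satisfy
\begin{equation}
\sum_{\mathbf r,j}(\Delta\phi_j/2)^2\le\sum_{\mathbf r,j}(\Delta\psi_j)^2
\label{second}
\end{equation}
for every pattern.

To prove this, interpolate $\mathbf u$ linearly on each elementary triangle
$T$, and let $\epsilon_T$ be the resulting strain tensor. Each bond belongs
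to two triangles, and in either of them
$\Delta\psi_j=2\pi\,\mathbf n_j\cdot\epsilon_T\mathbf n_j$. The right-hand
side is thus $2\pi^2\sum_{T,j}(\mathbf n_j\cdot\epsilon_T\mathbf n_j)^2$.
The segment between second neighbors consists of the altitudes of two
triangles $T$ and $T'$, so that
$\Delta\phi_j/2=\pi\,\mathbf m_j\cdot(\epsilon_T+\epsilon_{T'})\mathbf m_j$.
For each $j$ these pairs of triangles tile the plane. The left-hand side is
therefore at most
$2\pi^2\sum_{T,j}(\mathbf m_j\cdot\epsilon_T\mathbf m_j)^2$. The two sums are
equal, since
\begin{equation}
\sum_j(\mathbf n_j\cdot\epsilon\,\mathbf n_j)^2
=\tfrac38\big[({\rm tr}\,\epsilon)^2+2\,{\rm tr}\,\epsilon^2\big]
\label{isotropy}
\end{equation}
holds for any three unit vectors at $120^\circ$ to each other.

Suppose now that two chain potentials of the kind considered above satisfy
\begin{equation}
V(\mathbf u)\ge\sum_j\big[v_n(\psi_j)+v_m(\phi_j/2)\big] \label{minorant}
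\end{equation}
for all $\mathbf u$. We divide the stiffness as $\kappa=\kappa_n+\kappa_m$
and apply Eq.~(\ref{second}) to the second part. Then $E$ is at least the
total energy of two sets of closed chains, one along the $\mathbf n_j$ and
one along the $\mathbf m_j$. According to Eq.~(\ref{winding}), the integers
$n$ of the chains add up to $-3\nu$ in each set. Every added atom thus
requires three kinks in each set, and
\begin{equation}
\Gamma_c\ge3E_s[v_n,\kappa_n]+3E_s[v_m,\kappa_m]. \label{master}
\end{equation}
Inserting Eq.~(\ref{kink}) and maximizing over $\kappa_n$, we obtain
\begin{equation}
\Gamma_c\ge3\Big(\kappa-\frac{\Lambda_n+\Lambda_m}{6}\Big)^{1/2}
\big(I_n^2+I_m^2\big)^{1/2}, \label{master2}
\end{equation}
whenever the first bracket is nonnegative. It remains to find good functions
$v_n$ and $v_m$.

\subsection{\label{rows}Decomposition of the potential along close-packed rows}

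Let $v_0$ be the even, $\pi$-periodic function with
$v_0(\psi)=\frac12\{2\cos[(2\psi-\pi)/3]-1\}^2$ for $0\le\psi\le\pi$. We show
that
\begin{equation}
V_0\ge\sum_jv_0(\psi_j), \label{V0}
\end{equation}
with equality on all straight paths between neighboring fcc and hcp sites.

Both sides are invariant under reflections in the lines on which some
$\psi_j$ is a multiple of $\pi$. It is therefore enough to consider one
triangle with an fcc, an hcp, and an on-top vertex. We parametrize it by
\begin{align*}
(\phi_1,\phi_2,\phi_3)&=(-2t,\;t-3y,\;t+3y),\\
(\psi_1,\psi_2,\psi_3)&=\tfrac32\,(2y,\;-t-y,\;t-y),
\end{align*}
with $y\ge0$ and $|\zeta|\le z$, where $\zeta=t-\pi/3$ and $z=\pi/3-y$. In
these variables
\begin{align*}
V_0&=(2\cos\zeta-1)^2+4\cos\zeta\,(1-\cos3y),\\
v_0(\psi_1)&=8\sin^2y\,\sin^2z,\\
v_0(\psi_2)+v_0(\psi_3)&=(2\cos\zeta\cos y-1)^2+4\sin^2\!\zeta\sin^2\!y .
\end{align*}
Using $\cos y-\cos3y=4\sin^2y\cos y$, we find that the difference of the two
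sides of Eq.~(\ref{V0}) is
\begin{equation*}
4\sin^2y\,\big[4\cos\zeta\cos y+\cos2\zeta-2\sin^2z\big].
\end{equation*}
It vanishes on the path $y=0$. The bracket is smallest at $|\zeta|=z$, where
it equals $2\cos(z-y)+2\cos2z$. This is nonnegative, since $|z-y|\le\pi/3$
and $0\le z\le\pi/3$.

Equation~(\ref{V0}) has two consequences. If $E_h=0$, then
Eq.~(\ref{minorant}) holds with $v_m=0$ and
\begin{equation}
v_n(\psi)=E_0v_0(\psi)+\frac{E_2}{2}\sin^2\psi
=\frac12U\Big(\frac{2\psi}{3}\Big), \label{vexact}
\end{equation}
where the last form applies for $0\le\psi\le\pi$. Equality holds on the
fcc--hcp paths. Here $v_n\ge0$ by Eq.~(\ref{compare}),
$I_n=\pi\langle\sqrt U\rangle$, and we may take $\Lambda_n=E_0+|E_2|$ because
$v_0''\ge-8/9$.

For general $E_h$, Eq.~(\ref{compare}) gives $v_0\ge\frac12\sin^2\psi$.
Together with Eq.~(\ref{split}), this shows that Eq.~(\ref{minorant}) holds
with
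\begin{equation}
v_n=\frac12\Big(E_b-\frac{5E_h}{9}\Big)\sin^2q,\quad
v_m=\frac{4E_h}{9}\sin^2q . \label{vsimple}
\end{equation}
In particular, $V\ge0$. For this choice $I_n^2+I_m^2=4W_0$ and
$\Lambda_n+\Lambda_m=W_0$, where
\begin{equation}
W_0=E_b+E_h/3 .
\end{equation}

\subsection{\label{fault}Decomposition in the presence of a stacking fault}

A sharper bound is obtained by assigning the whole first shell to the chains
of second neighbors. The function $w$ cannot itself serve as a chain
potential, since it takes negative values, and we have to correct it.

Let $p$ be convex on $[0,2\pi/3]$ and zero at both ends. We continue it to
$[2\pi/3,2\pi]$ by $p(2\pi-2t)=-2p(t)$, and then periodically. It is
nonpositive on the first interval, and nonnegative and concave on the second.
We claim that
\begin{equation}
p(\phi_1)+p(\phi_2)+p(\phi_3)\ge0 \label{p}
\end{equation}
whenever $\sum_j\phi_j$ is a multiple of $2\pi$. This is a periodic variant
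of Jensen's inequality for half-convex functions.\cite{Cirtoaje11} The
form of $p$ chosen below was suggested by the solution of a related extremal
problem by Wang and Wang.\cite{Wang11}

For the proof, note that $f(s)=p(s)$ and $f(s)=p(2\pi/3-s)$ are both convex
and vanish at zero. For $s,s'\ge0$ with $s+s'\le2\pi/3$, they obey
\begin{equation}
f(s+s')\ge f(s)+f(s')\ge2f(s/2)+2f(s'/2). \label{super}
\end{equation}
Reduce the phases to $0\le\phi_1\le\phi_2\le\phi_3<2\pi$. The case of zero
sum is trivial, and three cases remain.

(a) The sum is $2\pi$ and $\phi_2\le2\pi/3$. Then
$p(\phi_3)=-2p[(\phi_1+\phi_2)/2]$, and Eq.~(\ref{p}) follows from convexity.

(b) The sum is $2\pi$ and $\phi_2>2\pi/3$. With $\phi_2=2\pi/3+s$ and
$\phi_3=2\pi/3+s'$, Eq.~(\ref{p}) is Eq.~(\ref{super}) for the second choice
of $f$.

(c) The sum is $4\pi$. If $\phi_1\ge2\pi/3$, all three terms are nonnegative.
Otherwise, with $\phi_2=2\pi-s$ and $\phi_3=2\pi-s'$, Eq.~(\ref{p}) is
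Eq.~(\ref{super}) for the first choice of $f$.

It follows that $v=w-p$ satisfies $\sum_jv(\phi_j)\le\sum_jw(\phi_j)$, with
equality on the fcc--hcp paths. We now construct $p$ for $x=E_h/E_1\le1$,
i.e., for $E_t\ge5E_h$.

In a wall which is compressed along $\mathbf m_1$, the strains along the
three $\mathbf m_j$ are in the ratio $4:1:1$. The elastic energy is then
shared as $16:1:1$, and we try to share the potential energy in the same way.
This leads to $p_*(t)=w(t)-U_1(t)/18$. With $s=2\pi/3-t$ and
$\theta=2\pi/3-\delta$, we have $p_*''=2K/9$, where
\begin{align*}
K(s)&=R[4\cos(\theta-s)-\cos(\theta+2s)]\\
&=C(4\cos s-\cos2s)+S(4\sin s+\sin2s),\\
C&=R\cos\theta=E_1(1-2x/3),\\
S&=R\sin\theta=\sqrt3E_1(1-4x/9).
\end{align*}
Since $60^\circ\le\theta<71^\circ$, we have $\cos(\theta-s)>1/4$ on the whole
path, and $p_*$ is convex. It vanishes at $t=0$, but equals $5E_h/18$ at the
hcp site.

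We remove this defect by replacing the last part of $p_*$ by a tangent. Thus
$p=p_*-r$, where $r=0$ for $s\ge L$ and
\begin{equation*}
r(s)=\frac29\int_s^L(s'-s)K(s')\,ds',\quad
\int_0^L\!sK\,ds=\frac{5E_h}{4}.
\end{equation*}
The second equation defines $L$ and ensures that $r(0)=5E_h/18$. For $s\le1$
we have $4\cos s-\cos2s\ge5/2$ and $\sin s\ge5s/6$. Since also
$S\ge3E_1/4$, we get $K\ge E_1(5/2-5x/3+5s/2)$ and
\begin{equation*}
\int_0^{\sqrt x}\!sK\,ds\ge
E_1\Big[\frac{5x}{4}+\frac56\big(x^{3/2}-x^2\big)\Big]\ge\frac{5E_h}{4}.
\end{equation*}
Hence $L$ exists and $L\le\sqrt x<\pi/3$. The function $p$ is convex and
vanishes at both ends, as required.

With $\lambda=18r/U_1$, the corrected potential is
\begin{equation}
v(t)=\frac{U_1}{18}(1+\lambda),\quad
v(2\pi-2t)=\frac{8U_1}{9}\Big(1-\frac\lambda8\Big).
\end{equation}
The derivative $U_1'=4R\sin(3t/2)\cos(t/2+\delta)$ can change sign on the
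path only from positive to negative. Between the bridge and the hcp site we
thus have $U_1\ge\min(E_1,E_h)=E_h$. The convexity of $r$ then gives
\begin{equation}
0\le\lambda\le18r/E_h\le5(1-s/L)\quad\text{for }s<L, \label{lambda}
\end{equation}
so that $v\ge0$.

The function $v$ is continuously differentiable, because the rule used to
continue $p$ matches the slopes. On $[0,2\pi/3]$ we have
$v''\ge U_1''/18\ge-R/3$, and on $[2\pi/3,2\pi]$ we have $v''\ge w''\ge-R$.
The chain potential $v_m(q)=v(2q)$ therefore has $\Lambda_m=4R$ and
\begin{gather*}
I_m=\frac32\int_0^{2\pi/3}\!\sqrt{U_1}\,\Big[1-\frac{\ell(\lambda)}{9}\Big]dt,\\
\ell(\lambda)=9-\sqrt{1+\lambda}-8\sqrt{1-\lambda/8}.
\end{gather*}
The function $\ell$ is convex, with $\ell(0)=\ell'(0)=0$. Consequently
$\sqrt{U_1}\,\ell(18r/U_1)$ decreases with $U_1$ at fixed $r$. By
Eq.~(\ref{lambda}) it is at most $\sqrt{E_h}\,\ell[5(1-s/L)]$ for $s<L$, and
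it vanishes for $s\ge L$. Since $\int_0^1\ell(5\xi)\,d\xi=3/5$, the
correction to $I_m$ is at most $L\sqrt{E_h}/10$, and
\begin{equation}
I_m\ge\sqrt{E_1}\,\big[\pi J(x)-x/10\big]. \label{Im}
\end{equation}

\subsection{\label{trial}Stripes and networks}

We now turn to upper bounds on $\Gamma_c$. In a stripe, $\mathbf u$ depends
only on $X=\mathbf n_1\cdot\mathbf r$, and runs along some path from one fcc
site to the next, at $-d\mathbf n_1$. This adds $d/A$ atoms per unit length
of the stripe. If the path makes an angle $\vartheta$ with the $X$ axis, the
sum in Eq.~(\ref{isotropy}) equals
$\frac38(1+2\cos^2\vartheta)|d\mathbf u/dX|^2$.

We sample a continuous profile at the lattice sites and average over its
position. As for the single chain, the mean energy is at most the continuum
value, which per unit length is
\begin{equation*}
\frac1A\int\Big[\frac{3kd^2}{16}(1+2\cos^2\vartheta)
\Big|\frac{d\mathbf u}{dX}\Big|^2+V\Big]dX .
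\end{equation*}
Optimizing the profile along the path, and repeating the stripe periodically,
we obtain
\begin{equation}
\Gamma_c\le\int\Big[\frac{3k}{4}(1+2\cos^2\vartheta)\,V\Big]^{1/2}
|d\mathbf u| . \label{stripe}
\end{equation}
The zigzag path through the hcp site has $\vartheta=30^\circ$ and length
$2d/\sqrt3$, which gives $\Gamma_c\le\sqrt{10/9}\,\Gamma_0$.

If $E_h=0$, large hcp domains cost no energy and a network can be used. Let
$\mathbf u(\mathbf r)$ be the hollow site, fcc or hcp, nearest to the point
$-\mathbf r/M$, where $M$ is a large integer. The domains are equilateral
triangles of side $Md$, bounded by close-packed rows. On crossing a side,
$\mathbf u$ jumps by $d/\sqrt3$ in the direction opposite to the crossing. A
supercell contains $M^2$ atoms and three sides, and $\nu=2M$.

We spread each jump over a fixed number of rows, moving $\mathbf u$ along the
fcc--hcp path according to a kink of the potential (\ref{vexact}) with energy
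below $E_s+\varepsilon$. Bonds parallel to the side are not stretched. Per
length $d$, the side is crossed by two rows, each of which contains this
kink. Their energies give the whole energy of the wall, because
Eq.~(\ref{minorant}) is an equality on the path. Near the vertices we keep the
original displacements, at a cost which is bounded independently of $M$.
Thus $E\le6M(E_s+\varepsilon)+O(1)$. Letting $M\to\infty$ and then
$\varepsilon\to0$, we find $\Gamma_c\le3E_s[v_n,\kappa]$.

\section{\label{stability}Stability and reconstruction}

We first collect the results into bounds on the threshold and compare them
with the one-dimensional criterion. We then consider the three metals in
turn. All numbers are obtained by inserting published parameters into the
closed expressions. No new DFT calculations or simulations are involved.

\subsection{The stability criterion}

For every potential in the range (\ref{range}), and $W_0\le6\kappa$,
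Eqs.~(\ref{master2}), (\ref{vsimple}), and (\ref{stripe}) give
\begin{equation}
6\sqrt{W_0\Big(\kappa-\frac{W_0}{6}\Big)}\le\Gamma_c
\le\sqrt{\frac{10}{9}}\;\Gamma_0 . \label{general}
\end{equation}
The lower bound does not depend on the on-top energy. The term $W_0/6$
accounts for the discreteness of the lattice, and drops out in the
quasicontinuum limit of large $\kappa$.

For degenerate hollow sites, the lower bound (\ref{master}) coincides with
the energy of the network. Hence
\begin{equation}
\Gamma_c=3E_s[v_n,\kappa]\qquad\text{if }E_h=0, \label{exact}
\end{equation}
with $v_n$ given by Eq.~(\ref{vexact}). This is exact for any spring constant
and any on-top energy. No pattern becomes favorable before the dilute
triangular network does. By Eq.~(\ref{kink}),
\begin{equation*}
\Big(1-\frac{E_0+|E_2|}{6\kappa}\Big)^{1/2}\Gamma_0\le\Gamma_c\le\Gamma_0 .
\end{equation*}
With one shell, the quasicontinuum threshold is
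$\frac32(3\sqrt3/\pi-1)\,d\sqrt{kE_b}$. This corresponds to the network value
of Ref.~\onlinecite{Lebedeva19}, which is thereby proved to be optimal for
central forces.

Finally, let $5E_h\le E_t\le9E_b-4E_h$, so that $x\le1$ and $E_2\ge0$. We use
the function $v_m$ of Sec.~\ref{fault} for the first shell and
$v_n=\frac12E_2\sin^2q$ for the second. If $4R+E_2\le6\kappa$,
Eqs.~(\ref{master2}) and (\ref{Im}) give
\begin{multline}
\Gamma_c\ge3\Big(\kappa-\frac{4R+E_2}{6}\Big)^{1/2}\\
\times\Big\{E_1\Big[\pi J(x)-\frac{x}{10}\Big]^2+4E_2\Big\}^{1/2}.
\label{refined}
\end{multline}
For one shell and large $\kappa$, the right-hand side is
$\Gamma_0[1-x/(10\pi J)]$. Since $J$ is concave and positive, $x/J$ increases
with $x$, and the correction is largest at $x=1$, where it is 3.9\%. For all
$0\le E_h\le E_b$ we then have
\begin{equation}
0.96\,\Gamma_0\le\Gamma_c\le1.055\,\Gamma_0 . \label{window}
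\end{equation}
Some values of the bounds are listed in Table~\ref{bounds}.

The coefficients in $W_0$ cannot be increased, because in the quasicontinuum
limit the lower bound (\ref{general}) is attained at both ends of the range
(\ref{range}). For $E_h=E_t=0$ this follows from Eq.~(\ref{exact}). For
$E_h=E_t=9E_b/5$, the straight path in Eq.~(\ref{stripe}) gives
$6\sqrt{\kappa W_0}$, so that in this case straight stripes are optimal.

\begin{table}
\caption{\label{bounds}
Bounds on $\Gamma_c/\sqrt{\kappa E_b}$ in the quasicontinuum limit. The first
lower bound is Eq.~(\protect\ref{general}). The second is
Eq.~(\protect\ref{refined}) for $E_2=0$. The upper bound holds for $E_2\ge0$,
and comes from the network in the first row and from stripes in the others.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & & \multicolumn{2}{c}{Lower bound} & Upper bound\\
\cline{3-4}
$E_h/E_b$ & $J$ & any $E_t$ & one shell & \\ \hline
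0     & 0.6540 & 6.00 & 6.16 & 6.16\\
0.303 & 0.7254 & 6.30 & 6.75 & 7.21\\
0.652 & 0.7763 & 6.62 & 7.12 & 7.71\\
0.857 & 0.8006 & 6.80 & 7.29 & 7.95\\
1     & 0.8159 & 6.93 & 7.39 & 8.11
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Comparison with the one-dimensional model}

The criterion of Mansfield and Needs is evaluated in
Ref.~\onlinecite{Crljen03} with a spring constant $3k/2$, a period
$2d/\sqrt3$, and an amplitude $W=E_b+E_h/2$. It predicts compressive
reconstruction if $A(4\tau/3-\gamma)>8\sqrt{\kappa W}$, that is, if
\begin{equation}
A\tau>\tfrac34A\gamma+6\sqrt{\kappa W}. \label{MN}
\end{equation}
The factor $4/3$ is attributed there to the zigzag shape of the path. It does
not occur in the two-dimensional model. By Eq.~(\ref{winding}), the work done
by the stress depends only on the number of added atoms, whatever path the
atoms follow. The correct condition is $A\tau>A\gamma+\Gamma_c$.

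The last term of Eq.~(\ref{MN}) turns out to be close to $\Gamma_c$, but the
surface energy enters with too small a weight. For one shell, large $\kappa$,
and $0\le x\le1$, the concavity of $J$ and Table~\ref{bounds} give
$\Gamma_c/\sqrt{\kappa E_b}\ge6.16+1.22x$. On the other hand,
$6\sqrt{1+x/2}\le6.13+1.23x$, as is seen from the tangent at $x=1$.
Throughout this range, Eq.~(\ref{MN}) therefore underestimates the critical
stress by more than $\gamma/4$.

In Table~\ref{results} we apply the lattice bounds (\ref{general}) to the
three metals. For the upper bounds we use Eq.~(\ref{Jbound}), which requires
$E_t\le9E_b-4E_h$. For the parameters of Ref.~\onlinecite{Crljen03} this
limit is 257~meV for Au and 294~meV for Pt. Both exceed the on-top energy of
about 250~meV which is singled out there as exceptionally large for Cu.

\begin{table*}
\caption{\label{results}
Parameters of the (111) surfaces and bounds on the critical value
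$\Gamma_c/A$ of $\tau-\gamma$, rounded outwards. The rows taken from
Ref.~\protect\onlinecite{Crljen03} use the force constant $k_{0C}$ of that
work and both of its surface energies, in the local density (LDA) and
generalized gradient (GGA) approximations. There, $E_h$ for Pt is deduced
from $W=61$~meV, and for Cu we use only $W=56$~meV and $E_h\le E_b$.}
\begin{ruledtabular}
\begin{tabular}{ccccccccccc}
 & Ref. & $A$ & $k$ & $E_b$ & $E_h$ &
\multicolumn{2}{c}{$\tau-\gamma$ (eV/\AA$^2$)} &
\multicolumn{2}{c}{$\Gamma_c/A$ (eV/\AA$^2$)} & Reconstruction\\
\cline{7-8}\cline{9-10}
 & & (\AA$^2$) & (eV/\AA$^2$) & (meV) & (meV) & LDA & GGA & lower & upper & \\
\hline
Au & \onlinecite{Crljen03} & 7.59 & 1.41 & 33 & 10 & 0.070 & 0.100 &
0.083 & 0.097 & No (LDA), yes (GGA)\\
Pt & \onlinecite{Crljen03} & 6.94 & 2.23 & 46 & 30 & 0.217 & 0.256 &
0.136 & 0.161 & Yes\\
Pt & \onlinecite{Narasimhan02} & 6.64 & 5.03 & 80.1 & 68.7 & 0.276 & -- &
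0.284 & 0.336 & No\\
Cu & \onlinecite{Crljen03} & 5.79 & 1.73 & -- & -- & $-0.002$ & 0.030 &
0.123 & -- & No
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{Au(111)}

Crljen et al.\ have adopted the LDA surface energy, and found from
Eq.~(\ref{MN}) that Au(111) just reconstructs. With the same parameters,
$\tau-\gamma=0.070$~eV/\AA$^2$ lies below our lower bound of
0.083~eV/\AA$^2$. The two-dimensional model is then stable against every
pattern. This remains true with their smaller force constant
$k=1.18$~eV/\AA$^2$, for which the bound is 0.076~eV/\AA$^2$.

With their self-consistent GGA surface energy, $\tau-\gamma$ exceeds the
upper bound, and the surface reconstructs as observed. The margin is,
however, smaller than the rounding error of the published stress.

The bounds also limit the gain from any two-dimensional arrangement of the
walls. No pattern on a rigid substrate lowers the threshold by more than 14\%
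relative to simple zigzag stripes. For one shell in the quasicontinuum limit,
the figure is 7\%.

\subsection{Pt(111)}

With the parameters of Ref.~\onlinecite{Crljen03}, the driving force is well
above the upper bound for either surface energy. The overestimate of the
tendency to reconstruct noted in that work thus persists in two dimensions.

Narasimhan and Pushpa\cite{Narasimhan02} have obtained a stiffer layer and a
larger corrugation. Their values are $d=2.77$~\AA, $k=370$~mRy/\AA$^2$,
$E_b=5.89$~mRy, $E_h=5.05$~mRy, and $E_t=11.85$~mRy, with
$A(\tau-\gamma)=135$~mRy. Equation~(\ref{general}) gives
$138~{\rm mRy}<\Gamma_c<164$~mRy. The surface is then stable, in agreement
with experiment at room temperature. It reconstructs when the cost of an
added atom is lowered by an amount which lies between 3 and 29~mRy. Their
numerical relaxations, made with anharmonic bonds, give about 15~mRy for this
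quantity.

\subsection{Cu(111)}

For $E_h\le E_b$ we have $W_0\ge8W/9$, which is all that the lower bound
requires. It exceeds $|\tau-\gamma|$ by a factor of at least four. The
stability of Cu(111), previously established against stripes, therefore holds
against all patterns of the model.

\subsection{Discussion}

The threshold has been determined exactly for $E_h=0$ and, in the
quasicontinuum limit, for $E_h=E_t=9E_b/5$. The optimal patterns are a
network in the first case and stripes in the second. Between these limits we
have only bounds. They do not tell which pattern appears first, or how dense
it is above the threshold. The remaining interval is nevertheless smaller
than the spread of the DFT parameters in Table~\ref{results}.

The lower bounds use the potential only through Eq.~(\ref{minorant}). They
hold for any potential which satisfies this inequality, whether or not it has
the form (\ref{potential}).

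The model assumes zero temperature, harmonic central forces, a rigid
substrate, and six neighbors for every surface atom. It thus omits the
elastic interaction through the substrate, which has been invoked to
stabilize the herringbone on Au(111),\cite{Narasimhan92,Bach97} and the point
dislocations at its elbows. If the LDA-based driving force for gold is
correct, our result shows that some ingredient outside the model is
necessary. A better choice of the pattern cannot be sufficient.

\section{\label{conclusion}Conclusions}

We have shown that every pattern of the two-dimensional Frenkel-Kontorova
model of a (111) surface contains at least three chain kinks per added atom,
and that the substrate potential can be divided among the chains with little
or no loss. This gives the exact reconstruction threshold of the lattice
model for degenerate fcc and hcp sites, and closed lower and upper bounds for
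a nonzero stacking fault energy. The resulting criterion can establish the
stability of a surface as well as its instability, and it requires the same
DFT input as the one-dimensional estimate.

Within the model, Cu(111) is stable by a wide margin. The result for Pt(111)
depends on which published force constant and corrugation are used. Au(111)
is stable for the parameters from which its reconstruction had been
predicted, and just unstable with the self-consistent surface energy.

\end{document}
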